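# Screening operators for W-algebras from a Casimir identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genra proved that, at generic level, every affine W-superalgebra is the joint kernel of screening operators. We give a short proof that works at a fixed level and needs no classical limit, spectral sequence or resolution. It rests on one observation: in the cohomology of the untwisted BRST complex, the conformal vector equals the Sugawara vector of $\mathfrak g_0$ up to a total derivative. The proof also confines the exceptional levels to an explicit countable set.

## 1. Introduction

**Known results.** Feigin and Frenkel [FF] described the principal W-algebra of a simple Lie algebra, at generic level, as a joint kernel of screening operators. Genra [G, Theorem A] extended this to Lie superalgebras, arbitrary nilpotent elements and arbitrary good gradings. His proof computes the cohomology of a classical limit, lifts the answer to a polynomial family of complexes, and specializes by semicontinuity. It uses four spectral sequences and does not identify the generic levels.

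For Lie algebras there is a second route, which applies Drinfeld–Sokolov reduction to Wakimoto resolutions [G2]. See [FN, §3] for its use at irrational levels. Nakatsuka's appendix to [G2] relates this route to the operators of [G], using a parabolic Wakimoto resolution and Fiebig's equivalence.

**What is new.** We prove Genra's theorem in full, with two simplifications.

1. One identity (Lemma 1), which is almost forced by the gradings, replaces the whole deformation argument. It also replaces the structure-constant computations that identify the screening currents.
2. We grade by height relative to $\mathfrak g_0$ instead of by the good grading. All screening operators then occur in the same degree, and an elementary induction finishes the proof.

The proof applies to every $k\notin\mathbb Q$, or every $k\notin\mathbb Q(a)$ for $D(2,1;a)$. For superalgebras in this generality, I have not found this explicit range in the literature. The inputs are standard vertex algebra calculus and the Kac–Wakimoto description of the BRST complex, which is also the starting point of [G]. No result of [G] is used.

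**Credit for ideas.** Splitting off the untwisted differential comes from [FF, G], and recognizing the screening currents by skew-symmetry comes from [G]. Controlling nilpotent cohomology by a Casimir operator goes back to Kostant [K] and Casselman–Osborne [CO]. The identity behind Lemma 1 is familiar from the $N=2$ structure of Kazama–Suzuki models [KS, HT]. We prove it without constructing that structure.

## 2. The theorem

We work in the setting of [G]. Let $\mathfrak g$ be a simple finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form $(\cdot|\cdot)$. Let $f$ be an even nilpotent element, and let $\Gamma:\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g_j$ be a good grading for $f$.

As in [G], the data include a root decomposition: a Cartan subalgebra $\mathfrak h\subset\mathfrak g_0$, roots $\Delta$, root vectors $e_\alpha$ of parity $p(\alpha)$, and simple roots whose root vectors lie in $\mathfrak g_{\ge0}$. Thus $\mathfrak g$ is a Lie algebra or is basic classical. For $\mathfrak{psl}(n|n)$, roots are taken in the root lattice of $\mathfrak{gl}(n|n)$, which grades $\mathfrak g$. The form is normalized so that a highest root of the even part has square length $2$.

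Write $\mathfrak g_+=\mathfrak g_{>0}$, $\Delta_j=\{\alpha:e_\alpha\in\mathfrak g_j\}$ and $\chi=(f|\cdot)$. Let $c^\alpha_{u,v}$ be the coefficient of $e_\alpha$ in $[u,v]$, where a lower index $\beta$ stands for $e_\beta$. The Killing form is $\kappa_{\mathfrak g}=2h^\vee(\cdot|\cdot)$. Throughout we assume
$$\ell:=k+h^\vee\ne0,$$
as the definition of the screening operators requires.

**Sugawara vectors.** Let $\mathfrak a$ be $\mathfrak g$ or $\mathfrak g_0$. Choose bases with $(u_i|u^j)=\delta_{ij}$, and let $\Omega=\sum u^iu_i$ be the Casimir element. In the universal affine vertex superalgebra of $\mathfrak a$ for the form $\ell(\cdot|\cdot)-\frac12\kappa_{\mathfrak a}$, the vector
$$\frac1{2\ell}\sum_i u^i_{(-1)}u_i$$
is conformal, and the currents are primary of weight one. This does not require $\mathfrak a$ to be simple. Indeed, $u_{(n)}$ kills the sum for $n=0$ and $n\ge2$, and $u_{(1)}$ sends it to $(2\ell-\Omega)u+\Omega u=2\ell u$, because $\kappa_{\mathfrak a}(u,v)=(\Omega u|v)$.

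For $\mathfrak a=\mathfrak g$ the algebra is $V^k(\mathfrak g)$, and we call the vector $L^{\mathfrak g}$. For $\mathfrak a=\mathfrak g_0$ the algebra is
$$V:=V^\tau(\mathfrak g_0),\qquad \tau=\ell(\cdot|\cdot)-\tfrac12\kappa_{\mathfrak g_0}.$$
We denote its currents by $J^u$ and its Sugawara vector by $L$, with modes $L_n$. On any $V$-module,
$$2\ell L_0=\Omega+2\sum_{n>0}\sum_iJ^{u^i}_{(-n)}J^{u_i}_{(n)},\tag{1}$$
where $\Omega$ is now the Casimir element of $\mathfrak g_0$, acting by zero modes.

**Screening operators.** Let $F$ be the neutral free superfermion algebra, generated by $\Phi_\alpha$ for $\alpha\in\Delta_{1/2}$, with $[\Phi_\alpha{}_\lambda\Phi_\beta]=\chi([e_\alpha,e_\beta])$. Put $\Phi_\alpha=0$ for all other roots.

Let $\Pi^\Gamma$ be the set of roots in $\Delta_{>0}$ that are not sums of two roots in $\Delta_{>0}$. Partition it into classes $[\beta]$ modulo the root lattice of $\mathfrak g_0$. Let $M_{[\beta]}$ be the $V$-module induced from the $\mathfrak g_0$-module with basis $x_\alpha$, $\alpha\in[\beta]$, and action
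$$u\cdot x_\alpha=\sum_\gamma c^\alpha_{\gamma,u}x_\gamma .$$
Here $x_\alpha$ has parity $p(\alpha)+1$ and is killed by positive modes. For $A\in V$ put
$$S^\alpha(z)A=(-1)^{(p(\alpha)+1)p(A)}e^{zL_{-1}}Y(A,-z)x_\alpha ,\tag{2}$$
and define
$$Q_{[\beta]}=\sum_{\alpha\in[\beta]}\operatorname{Res}_zS^\alpha(z)\bigl(\Phi_\alpha(z)+\chi(e_\alpha)\bigr):\ V\otimes F\to M_{[\beta]}\otimes F .$$
Only the first term occurs for $\beta\in\Delta_{1/2}$, and only the second for $\beta\in\Delta_1$. So these are exactly the operators of [G]. With $M=\bigoplus M_{[\beta]}$ and $Q=\sum Q_{[\beta]}$, their joint kernel is $\ker Q$.

Finally, let $\rho=\frac12\sum_{\alpha>0}(-1)^{p(\alpha)}\alpha$, summed over all positive roots, and put
$$\Sigma=\Bigl\{\frac{(\nu|\nu+2\rho)}{2n}\ :\ \nu\in\mathbb Z\Delta,\ n\in\mathbb Z_{\ge1}\Bigr\}.$$
This countable set lies in $\mathbb Q$, except for $D(2,1;a)$, where it lies in $\mathbb Q(a)$.

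**Theorem.** *Suppose that $k+h^\vee\notin\Sigma$. Then the Miura map is an isomorphism of vertex superalgebras*
$$\mathcal W^k(\mathfrak g,f;\Gamma)\ \xrightarrow{\ \sim\ }\ \bigcap_{[\beta]}\ker Q_{[\beta]}\ \subset\ V\otimes F .$$
*The same holds at every noncritical level that is generic in the sense of* [G, Definition 4.5].

Section 4 proves the first assertion. Section 5 checks that the argument also covers Genra's definition of "generic".

## 3. The BRST complex

**Height.** Let $\operatorname{ht}\alpha$ be the sum of the coefficients in $\alpha$ of the simple roots outside $\Delta_0$. This is a $\mathbb Z$-grading of $\mathfrak g$ with zero part $\mathfrak g_0$ and positive part $\mathfrak g_+$, and
$$\operatorname{ht}\alpha\le2j\qquad(\alpha\in\Delta_j,\ j>0).\tag{3}$$
The subalgebra generated by the root vectors of height one is $\mathfrak g_0$-stable. Its sum with $\mathfrak g_0$ is therefore a subalgebra, and this sum contains every simple root vector. So the root vectors of height one generate $\mathfrak g_+$, and
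$$[\mathfrak g_+,\mathfrak g_+]=\bigoplus_{\operatorname{ht}\alpha\ge2}\mathbb Ce_\alpha,\qquad \Pi^\Gamma=\{\alpha:\operatorname{ht}\alpha=1\}.\tag{4}$$

**The complex.** Let $B=V^k(\mathfrak g)\otimes F^{\rm ch}$. The second factor is generated by the ghosts $\varphi_\alpha,\varphi^\alpha$ for $\alpha\in\Delta_{>0}$, of parity $p(\alpha)+1$, with $[\varphi_\alpha{}_\lambda\varphi^\beta]=\delta_{\alpha\beta}$. We use three gradings of $B$:

| | $u\in\mathfrak g$ | $\varphi_\alpha$ | $\varphi^\alpha$ | $\partial$ |
|---|---|---|---|---|
| charge | $0$ | $-1$ | $1$ | $0$ |
| depth | $-\operatorname{ht}u$ | $-\operatorname{ht}\alpha$ | $\operatorname{ht}\alpha$ | $0$ |
| energy | $1$ | $1$ | $0$ | $1$ |

On graded spaces, superscripts denote charge and subscripts denote depth. The energy operator is $E$. We give $F$ charge and depth zero.

With all indices running over $\Delta_{>0}$, put
$$q=\sum(-1)^{p(\alpha)}{:}e_\alpha\varphi^\alpha{:}-\tfrac12\sum(-1)^{p(\alpha)p(\gamma)}c^\gamma_{\alpha,\beta}{:}\varphi_\gamma\varphi^\alpha\varphi^\beta{:},$$
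$$J^u=u+\sum(-1)^{p(\alpha)}c^\alpha_{u,\beta}{:}\varphi_\alpha\varphi^\beta{:}\qquad(u\in\mathfrak g).$$
The vector $q$ has charge $1$, depth $0$ and energy $1$. The vector $J^u$ has the same degrees as $u$.

By definition [KRW], $\mathcal W=\mathcal W^k(\mathfrak g,f;\Gamma)$ is the cohomology of $B\otimes F$ for the differential $d=d_0+d_1+d_2$, where
$$d_0=q_{(0)},\qquad d_i=\sum_{\operatorname{ht}\alpha=i}\operatorname{Res}_z\varphi^\alpha(z)\bigl(\Phi_\alpha(z)+\chi(e_\alpha)\bigr)\quad(i=1,2).$$
Each $d_i$ raises depth by $i$. In particular, $d^2=0$ gives $d_0^2=0$.

**Standard facts.** Let $C\subset B$ be the vertex subalgebra generated by the $J^u$ with $u\in\mathfrak g_{\le0}$ and by the $\varphi^\alpha$. We use the following from [KRW, §2] and [KW, §§2, 4].

**(a)** Ordered monomials in these generators and their derivatives form a PBW basis of $C$. The $J^u$ with $u\in\mathfrak g_0$ generate a copy of $V$, and for such $u$,
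$$[J^u{}_\lambda\varphi^\alpha]=\sum_\gamma c^\alpha_{\gamma,u}\varphi^\gamma .$$

**(b)** We have $d_0\varphi_\alpha=J^{e_\alpha}$. On polynomials in the $\varphi^\alpha$, the operator $d_0$ is the Chevalley–Eilenberg differential of $\mathfrak g_+$.

**(c)** The subalgebra $C\otimes F$ is $d$-stable, and $\mathcal W=\ker(d:C^0\otimes F\to C^1\otimes F)$.

By (a), $C$ has nonnegative depth, $C_0=V$, and the subspaces of $C$ of fixed depth and energy are finite-dimensional. Projection to depth zero is therefore a vertex superalgebra homomorphism $C\otimes F\to V\otimes F$. Its restriction $\mu$ to $\mathcal W$ is the **Miura map**.

The argument of [KW, §4] also shows that $C\subset B$ is a quasi-isomorphism for $d_0$. By PBW, the normally ordered product is an isomorphism of complexes $N\otimes C\to B$. Here $N$ is the enveloping vertex algebra of the Lie conformal superalgebra with $\mathbb C[\partial]$-basis $\varphi_\alpha,\ d_0\varphi_\alpha$. Symmetrization identifies $N$ with the symmetric algebra of an acyclic complex, so $H(N)=\mathbb C$ (see [KW, Lemma 3.4]). Thus
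$$H:=H(C,d_0)=H(B,d_0).$$
This is a vertex superalgebra carrying all three gradings. Since $C_0=V$ lies entirely in charge zero,
$$H_0=V.\tag{5}$$

## 4. Proof of the theorem

Define $r\in\mathfrak g_0$ by $2(r|u)=\operatorname{str}_{\mathfrak g_+}(\operatorname{ad}u)$ for $u\in\mathfrak g_0$. A supertrace vanishes on brackets, so $r$ is central in $\mathfrak g_0$. Hence $r\in\mathfrak h$ and $\tau(r,u)=\ell(r|u)$.

**Lemma 1.** *On $H$ we have $\partial=L_{-1}$ and $E=L_0+\ell^{-1}J^r_{(0)}$.*

*Proof.* Let $\omega=L^{\mathfrak g}+\sum{:}(\partial\varphi^\alpha)\varphi_\alpha{:}$ be the standard conformal vector of $B$. It has depth zero and satisfies $\omega_{(0)}=\partial$ and $\omega_{(1)}=E$. The generators $u,\varphi_\alpha,\varphi^\alpha$ are primary.

We first check that $\omega$ is closed. The vector $\omega_{(2)}q$ has energy $0$ and charge $1$, so it is a linear combination of the $\varphi^\alpha$. It also has depth $0$, so it vanishes. The vectors $\omega_{(n)}q$ with $n>2$ have negative energy and vanish too. Skew-symmetry now gives
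$$d_0\omega=-\omega_{(0)}q+\partial(\omega_{(1)}q)=0 .$$

Next let $u\in\mathfrak g_0$. Since $[\omega_{(2)},\varphi_{\alpha(-1)}]=\varphi_{\alpha(0)}$, we have
$$\omega_{(2)}J^u=\sum(-1)^{p(\alpha)}c^\alpha_{u,\alpha}=2(r|u).$$
Therefore
$$[\omega_\lambda J^u]=(\partial+\lambda)J^u+(r|u)\lambda^2 .$$
The vector $\omega'=L-\ell^{-1}\partial J^r\in V$ has the same bracket with $J^u$, because $[J^r{}_\lambda J^u]=\ell(r|u)\lambda$.

By (5), the class $v$ of $\omega-\omega'$ is a vector in $V$. It has energy $2$, so $L_0v=2v$. It commutes with every current, so $L_0v=0$ by (1). Hence $v=0$. Comparing the modes $(0)$ and $(1)$ of $\omega$ and $\omega'$ proves the lemma. ∎

The first identity of Lemma 1 identifies the screening operators, and the second gives a vanishing theorem. Let $U=U(t^{-1}\mathfrak g_0[t^{-1}])$ act through the modes $J^u_{(-n)}$. This action preserves charge and depth.

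**Lemma 2.** *The assignment $x_\alpha\mapsto[\varphi^\alpha]$ defines an isomorphism of $V$-modules $M\cong H^1_1$. Under it, $Qa=[d_1a]$ for all $a\in V\otimes F$.*

*Proof.* Let $\alpha$ range over $\Pi^\Gamma$, the roots of height one. Since $C^2_1=0$, we have $H^1_1=C^1_1/d_0C^0_1$. By (a), the assignment defines a module map $M\to H^1_1$.

By PBW, $C^1_1$ is the free $U$-module on the vectors $\partial^n\varphi^\alpha$, and $C^0_1$ is the free $U$-module on the vectors $\partial^nJ^{e_{-\alpha}}$, where $n\ge0$. Lemma 1 gives $[\partial^n\varphi^\alpha]=L_{-1}^n[\varphi^\alpha]$, so the map is surjective.

Give $x_\alpha$ energy zero. The vectors $\partial^nJ^{e_{-\alpha}}$ and $\partial^{n+1}\varphi^\alpha$ have the same energy. So in each energy,
$$\dim H^1_1\ \ge\ \dim C^1_1-\dim C^0_1\ =\ \dim M .$$
The map is therefore bijective.

For $A\in V$, skew-symmetry in $H$ reads
$$Y([\varphi^\alpha],z)A=(-1)^{(p(\alpha)+1)p(A)}e^{z\partial}Y(A,-z)[\varphi^\alpha].$$
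Since $\partial=L_{-1}$, this is (2). Thus $\varphi^\alpha(z)$ induces $S^\alpha(z)$, and $d_1$ induces $Q$. ∎

**Lemma 3.** *If $\ell\notin\Sigma$, then*
$$H^0_m=0\quad(m\ge1),\qquad H^1_m=0\quad(m\ge2).\tag{$*$}$$

*Proof.* Put $\bar H=H/(t^{-1}\mathfrak g_0[t^{-1}])H$. The zero modes make it a $\mathfrak g_0$-module, graded by the root lattice. By Lemma 1 and (1),
$$2\ell E=\Omega+2r\qquad\text{on }\bar H .$$

Suppose that $\bar H$ has a nonzero component of some fixed depth and of energy $n\ge1$. This component is finite-dimensional, so it contains a $\mathfrak g_0$-highest weight vector, of some weight $\nu\in\mathbb Z\Delta$. On that vector $\Omega$ acts by $(\nu|\nu+2\rho_0)$, where $\rho_0$ is the Weyl vector of $\mathfrak g_0$, and $r$ acts by $(\nu|\rho-\rho_0)$. So $2\ell n=(\nu|\nu+2\rho)$, contradicting $\ell\notin\Sigma$.

Hence $\bar H$ lies in energy zero. By induction on energy, $H$ is generated over $U$ by its energy-zero part. By (b), that part is the Lie superalgebra cohomology $H^\bullet(\mathfrak g_+,\mathbb C)$. Now $H^0(\mathfrak g_+,\mathbb C)=\mathbb C$ has depth $0$, and $H^1(\mathfrak g_+,\mathbb C)=(\mathfrak g_+/[\mathfrak g_+,\mathfrak g_+])^*$ has depth $1$ by (4). Since $U$ preserves charge and depth, $(*)$ follows. ∎

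**Lemma 4.** *If $(*)$ holds, then $\mu$ maps $\mathcal W$ bijectively onto $\ker Q$.*

*Proof.* We use (c) and the equality $H(C\otimes F,d_0)=H\otimes F$. Write $w_m$ for the component of $w$ of depth $m$.

Let $w\in\mathcal W$ be nonzero. Its lowest nonzero component is $d_0$-closed, so it has depth zero by $(*)$. Thus $\mu$ is injective. The depth-one part of $dw=0$ is $d_1w_0+d_0w_1=0$, so $Q\mu(w)=0$ by Lemma 2.

Conversely, let $a\in\ker Q$. By Lemma 2 there is $b\in C^0_1\otimes F$ with $d_0b=d_1a$. Put $w=a-b$. Then $dw$ has only components of depth at least $2$.

Suppose that $dw\ne0$, and let $y$ be its lowest component, of depth $m\ge2$. From $d^2=0$ we get $d_0y=0$. By $(*)$, $y=d_0b'$ for some $b'\in C^0_m\otimes F$. Replacing $w$ by $w-b'$ keeps $w_0=a$ and raises the lowest depth in $dw$.

To see that this process stops, use the usual conformal weight. It is $1+j$ for $J^u$ with $u\in\mathfrak g_{-j}$, it is $j$ for $\varphi^\alpha$ with $\alpha\in\Delta_j$, and it is $\frac12$ for $\Phi_\alpha$. Every $d_i$ preserves it, so all corrections can be chosen in the finitely many conformal weights that occur in $a$. By (3), depth is at most twice the conformal weight. After finitely many steps, therefore, $dw=0$ and $\mu(w)=a$. ∎

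Since $\mu$ is a homomorphism of vertex superalgebras, Lemmas 3 and 4 prove the theorem for $\ell\notin\Sigma$.

## 5. Comparison with Genra's generic levels

Genra calls $k$ generic when $H\cong H(C_\infty)$, where $C_\infty$ is the classical limit of $(C,d_0)$. The isomorphism is understood to respect charge and conformal weight. We check that this condition implies $(*)$, so that Lemma 4 gives the last sentence of the theorem. The classical limit appears here only because it is part of that definition.

The complex $C_\infty$ is the free supercommutative algebra on the generators of $C$ and their derivatives. Its differential is the sum of the Koszul differential
$$\delta:\ \partial^nJ^{e_{-\alpha}}\mapsto(e_{-\alpha}|e_\alpha)\,\partial^{n+1}\varphi^\alpha\qquad(\alpha\in\Delta_{>0},\ n\ge0)$$
and a term that raises polynomial degree by one.

The remaining variables are the $\partial^nJ^u$ with $u\in\mathfrak g_0$ and the undifferentiated $\varphi^\alpha$. They generate a subcomplex $R$ with cohomology $S(t^{-1}\mathfrak g_0[t^{-1}])\otimes H^\bullet(\mathfrak g_+,\mathbb C)$. The quotient $C_\infty/R$ is $\delta$-acyclic. It is therefore acyclic, by the correction process of Lemma 4 with polynomial degree in place of depth.

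It follows that $H^0(C_\infty)$ and $H^1(C_\infty)$ have the graded dimensions of $V$ and $M$. At a level that is generic in Genra's sense, so do $H^0$ and $H^1$. But $H^0_0=V$ and $H^1_1\cong M$ by (5) and Lemma 2, and the conformal weight spaces are finite-dimensional. All other depths must therefore vanish, which is $(*)$. This completes the proof of the theorem. ∎

**Remark 1.** If $\mathfrak g_0=\mathfrak h$, then $V$ is a Heisenberg algebra and $M_{[\alpha]}$ is its Fock module of weight $-\alpha$. In terms of the currents $J^u/\sqrt\ell$, formula (2) is the vertex operator $e^{-\ell^{-1/2}\int\alpha(z)}$. So the free field realization [G, Theorem B] holds at the same levels.

**Remark 2.** Some rational levels must be excluded. Take $\mathfrak g=\mathfrak{sl}_2$, $f\neq0$ and $k=0$. Then $V$ is the part of a $bc$-system with fermion number zero, and $Q=b_{(0)}$. The kernel contains both ${:}\partial b\,\partial c{:}$ and ${:}b\,\partial^2c{:}$, whereas the weight-three space of the Virasoro vertex algebra is one-dimensional.
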